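\documentclass[11pt,letterpaper]{article}

\usepackage{amsmath,amssymb,booktabs}
\usepackage[margin=1.1in]{geometry}

\newtheorem{defin}{Definition}
\newtheorem{lem}{Lemma}
\newtheorem{theo}{Theorem}

\begin{document}

\title{\textsc{Refutation, Discovery, and Equilibrium in Games with Unawareness}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The main theorem of Schipper (2021) states that in every game with unawareness, rationalizable play can lead through discoveries to a game with a self-confirming equilibrium in rationalizable conjectures. We give a counterexample. A player's observations may refute all her rationalizable conjectures without showing her any new action. We then prove that refutation is the only obstacle. If it raises awareness, an equilibrium is reached in which strategies and beliefs are both rationalizable and beliefs match observed frequencies. If it makes players ascribe less sophistication to others, an equilibrium is again reached, provided that players regard what actually happened as possible. For games with observed actions we determine exactly which patterns of awareness need neither reaction. In one-shot games, any two groups that share a secret must be nested or disjoint. In dynamic games, at most one player may have secrets. Finally, we give a learning rule under which play approaches the set of equilibria in all but a vanishing fraction of periods.

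\bigskip
\noindent \textbf{JEL-Classifications:} C72, D83.
\end{abstract}

\section{Introduction}

What should a player conclude when an opponent keeps doing something that, as far as she can see, no rational opponent would do? In a standard game, rationalizable play never raises this question. Under unawareness it does. The opponent may be deterred by a move that she cannot conceive of. Because he is deterred, the move is never made, and she never discovers it.

Schipper (2021) argues that equilibrium under unawareness must be a steady state both of behavior and of the players' conceptions of the game. He introduces discovery processes, in which a game is played repeatedly and awareness is updated after each play. His Theorem~1 asserts that from every finite game, some process of extensive-form rationalizable play leads to an absorbing game that has a self-confirming equilibrium in extensive-form rationalizable conjectures.\footnote{Numbers of statements in that paper refer to arXiv:2109.05145.} The situation just described is a counterexample to this assertion. We prove three theorems in its place.

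Theorem~\ref{main} identifies what is missing. Rationalizable play always leads either to an equilibrium or to a \emph{refutation}, that is, to observations that some player cannot explain with any rationalizable conjecture. Existence is restored once players react to refutations. They may inquire and become more aware, or they may retreat to the highest degree of sophistication of the opponents that fits the evidence. The resulting equilibria have properties that the original statement does not claim. Conjectures reproduce the frequencies of observations, the distribution of nature's moves is arbitrary, and one belief system supports a player's strategy both on and off the path.

Theorem~\ref{scope} gives the exact scope of the original assertion among games with observed actions, in terms of who shares awareness of what. Where the assertion holds, it holds in a stronger form, with common belief in the equilibrium outcome and in constant awareness. Schipper (2021, Section~5.3) proposes the latter as a desirable strengthening.

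Theorem~\ref{learning} passes from the existence of an equilibrium to learning it, a step that Schipper (2021) does not model. It needs only finite samples and each player's own view of the game.

Three qualifications should be stated at the outset. First, we treat the updating of awareness axiomatically, through the two properties on which the original argument rests. Second, if a player can mistake an unknown action for a known one, exact confirmation may be impossible without inquiry. We then obtain best-fitting conjectures, and Example~2 shows that this weakening cannot be avoided. Third, our learning result gives convergence to a set of equilibria along periods of density one. We do not prove convergence to a single equilibrium.

Section~\ref{examples} presents two examples and Section~\ref{model} the model. Section~\ref{results} contains the theorems. Section~\ref{discussion} discusses them and the related literature. Proofs are in the appendix.

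\section{Simple Illustrating Examples}\label{examples}

\noindent\textbf{Example 1 } A client (player 1) stays \emph{out} or goes \emph{in} and hires a contractor. The contractor (player 2) uses \emph{cheap} parts or places an \emph{order} with a supplier. The supplier (player 3) can \emph{deliver} or \emph{hold up} the contractor. All moves are observed.
\begin{center}
\begin{tabular}{lccc}
\toprule
Terminal node & $u_1$ & $u_2$ & $u_3$\\
\midrule
out & 1 & 1 & 0\\
in, cheap & 0 & 2 & 0\\
in, order, deliver & 2 & 3 & 0\\
in, order, hold up & 0 & 0 & 1\\
\bottomrule
\end{tabular}
\end{center}
The tree $\bar T$ contains all moves, and the tree $T$ lacks \emph{hold up}. At every node of either tree, the information set of player 2 or 3 is that node itself. The client's information set is the copy of the node in $T$, except after \emph{hold up}, where it is the terminal node itself.

In $T$ a rational contractor orders, so the client goes in. In $\bar T$ a rational supplier holds up, so the actual contractor uses cheap parts. After two rounds of elimination, each player has one strategy left, and the outcome is (in, cheap). This node belongs to $T$, so nothing is discovered. Every rationalizable discovery process stays in this game forever.

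The outcome is not an equilibrium. The client sees cheap parts in every period and receives $0$, while she knows that \emph{out} yields $1$. Formally, consider Definitions~2 and~11 of Schipper (2021). The contractor's node in $T$ is a copy of a node on the path, so its information set occurs. Condition (ii) of Definition~2 then makes the client certain, at her terminal information set, that the contractor follows his equilibrium strategy at this node. By Definition~11, that strategy is \emph{order}. But her belief must also reach the terminal node (in, cheap), which is a contradiction.\footnote{One might read condition (ii) more narrowly, as binding only at the information sets of nodes in $\bar T$. The client could then expect an order forever. The assertion fails under this reading as well. Let player 1 get $1$ after action $a$ and $0$ after action $b$, which ends the game. After $a$, a fully aware player 2 chooses $x$ or $y$ and strictly prefers $x$. Player 3 has no move and a constant payoff. All information sets of players 1 and 3 are singletons in the tree without $x$. Player 1 mistakes $(a,x)$ for $(a,y)$, and player 3 mistakes it for $b$. Nothing is ever discovered. Player 3's terminal belief would have to be certain of $a$ and also reach $b$.}

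Hence Theorem~1 of Schipper (2021) is false as stated. Its proof uses the claim that, absent discoveries, a rationalizable profile gives a player the same payoff in her own tree as in $\bar T$. For the client these payoffs are $2$ and $0$.

The client has two ways forward. She may ask why the contractor behaves as he does, and learn about the hold-up. Or she may stop believing that he is rational. Either way she ends up staying out.

\bigskip
\noindent\textbf{Example 2 } Player 1 chooses $L$ or $R$. Simultaneously, player 2 chooses $\ell$, $r$, or $x$. Player 1 gets $1$ at $(L,\ell)$ and $(R,r)$, and $0$ otherwise. Player 2 is fully aware, and gets $1$ from $x$ and $0$ otherwise. All information sets of player 1 are singletons in the tree without $x$. She mistakes $(L,x)$ for $(L,r)$ and $(R,x)$ for $(R,\ell)$.

No play leads to a discovery. A rational player 2 chooses $x$, so player 1 always gets $0$. Yet a best reply to any conjecture promises her at least $1/2$. Thus no conjecture, rationalizable or not, both justifies her behavior and matches her observations.

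\section{Extensive-Form Games with Unawareness}\label{model}

We use the model of Heifetz, Meier, and Schipper (2013) as extended by Schipper (2021). There is a finite set $I$ of players, and possibly nature, indexed by $0$. A finite tree $\bar T$ describes all moves, which may be simultaneous. Player $i$ receives $u_i(z)$ at the terminal node $z$.

Views of the game form a join-semilattice $\mathbf T$ of subtrees, ordered by inclusion, with greatest element $\bar T$. A subtree has no new terminal nodes. At each of its decision nodes it keeps a nonempty subset of each active player's actions, together with the successors to which these lead. Within a tree, two action sets of a player are equal or disjoint. The copy of node $n$ in tree $T$ is written $n_T$, and copies in different trees are distinct objects.

Player $i\in I$ has a nonempty information set $h_i(n)$ at each of her decision nodes and at each terminal node. It consists of nodes of the same kind and has the following properties.
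\begin{itemize}\itemsep0pt
\item[U0] $h_i(n)$ lies in a single tree, which is a subtree of the tree of $n$.
\item[U1] $h_i(n)$ contains the copy of $n$ in that tree, if there is one.
\item[I2] If $n'\in h_i(n)$, then $h_i(n')=h_i(n)$.
\item[I3] If $n'\in h_i(n)\subseteq T$, then her information sets at all successors of $n'$ lie in $T$.
\item[I4] If $n'\in h_i(n)$, then her actions at $n'$ are available at $n$.
\item[I5] Decision nodes of one tree at which she has the same actions have the same information set.
\item[I6] If, on the way to $n$, she takes action $a$ at a node with information set $h$, then she does so on the way to every $n'\in h_i(n)$.
\item[I7] All nodes in $h_i(z)$ give her the payoff $u_i(z)$.
\item[U4] If $h_i(n)\subseteq T$, this is also her information set at the copies of $n$ in trees between $T$ and the tree of $n$.
\item[U5] If $h_i(n)\subseteq T$, her information set at a copy of $n$ in a subtree of $T$ consists of the copies there of the nodes in $h_i(n)$.
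\end{itemize}
We write $T_h$ for the tree containing the information set $h$. The \emph{$T$-partial game} consists of the smallest family of trees that includes $T$ and contains the information sets at all its nodes.

\subsection{Strategies}

A strategy $s_i\in S_i$ selects an action at each decision information set of player $i$. At node $n$ she plays $s_i(h_i(n))$. A strategy of nature selects an action at each of its nodes. The subscript $-i$ includes nature, and a superscript $T$ denotes restriction to the $T$-partial game. We fix an arbitrary $\sigma_0\in\Delta(S_0)$, which the players need not know.

A profile $s$ generates a path in every tree $T$. It \emph{reaches} the nodes on this path and the information sets that contain them. The path ends at a node $z^T(s)$, which depends only on $s^T$. We say that $s_i$ or $s_{-i}$ reaches $h$ if it is part of a profile that does. Actual play ends at $z(s)=z^{\bar T}(s)$, and such terminal nodes are \emph{feasible}. The information sets at the nodes on the path to $z(s)$ are said to \emph{occur}.

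\subsection{Belief Systems and Rationalizability}

Beliefs are specified at the information sets that some profile reaches. Let $S_{-i}(h)$ be the set of profiles in $S_{-i}^{T_h}$ that reach $h$. A \emph{belief system} $\beta_i$ assigns $\beta_i(h)\in\Delta(S_{-i}(h))$ to each such $h$. If $h'$ follows $h$ in the same tree, then $\beta_i(h')$ is the conditional of $\beta_i(h)$ whenever that is defined.

A strategy is \emph{optimal at $h$} if its actions from $h$ on maximize expected payoff in $T_h$ under $\beta_i(h)$, given that $h$ has been reached. It is \emph{rational with $\beta_i$} if it is optimal at every decision information set that it reaches.

Put $R_i^0=S_i$, and $R_0^k=S_0$ for all $k$. A belief system has \emph{order $k$} if, for all $l\le k$, the belief $\beta_i(h)$ is concentrated on $R_{-i}^{l,T_h}$ whenever some member of $R_{-i}^l$ reaches $h$. Let $R_i^{k+1}$ be the set of strategies that are rational with some belief system of order $k$. These sets decrease and are constant from some $\bar k$ on. We identify all orders $k\ge\bar k$ with $\infty$. The members of $R_i^\infty$ are the \emph{extensive-form rationalizable} strategies of Schipper (2021, Definition~9).

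For each game and player, fix a belief system $\beta_i^\circ$ of order $\infty$ and a strategy $s_i^\circ$ that is optimal with it everywhere. We always \emph{complete} a partial strategy by following $s_i^\circ$ outside the partial game. The first lemma justifies this convention.

\begin{lem}\label{basic}
(a) For every belief system, some strategy is optimal at all information sets.
(b) Belief systems of every order exist. The set $R_i^{k,T}$ equals the set $R_i^k$ computed within the $T$-partial game, and the completions of its members belong to $R_i^k$.
\end{lem}

\subsection{Self-Confirming Equilibrium}

\begin{defin}[Plan]
A plan of order $k$ for player $i$ in tree $T$ consists of a conjecture $\mu_i\in\Delta(R_{-i}^{k,T})$ and a strategy $\sigma_i\in\Delta(S_i^T)$ such that some belief system of order $k$ in the $T$-partial game
\begin{itemize}\itemsep0pt
\item[(a)] extends $\mu_i$, that is, equals the conditional of $\mu_i$ at each information set in $T$ where this is defined, and
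\item[(b)] makes every strategy in the support of $\sigma_i$ rational.
\end{itemize}
\end{defin}

Every $\mu_i\in\Delta(R_{-i}^{k,T})$ belongs to a plan: condition $\mu_i$ where possible, use $\beta_i^\circ$ elsewhere, and apply Lemma~\ref{basic}(a).

Suppose that each player $i$ has a plan of order $k_i$ in a tree $T^i$. Her \emph{feedback} $P_i(\sigma)$ is the distribution of $h_i(z(s))$ under $\sigma$ and $\sigma_0$. Her \emph{prediction} $Q_i(\mu_i,\sigma_i)$ is the distribution of $h_i(z^{T^i}(s))$ under $\sigma_i\times\mu_i$. With $\|\cdot\|$ the Euclidean norm, define
\[
\delta_i^l(\sigma_i,p)=\min\bigl\{\|Q_i(\mu,\sigma_i)-p\| : \mu\in\Delta(R_{-i}^{l,T^i})\bigr\}.
\]
Her conjecture is \emph{confirmed} if $Q_i(\mu_i,\sigma_i)=P_i(\sigma)$. Order $l$ is \emph{refuted} for her if $\delta_i^l(\sigma_i,P_i(\sigma))>0$.

\begin{defin}[Equilibrium]\label{eq}
A profile of plans of orders $k=(k_i)_{i\in I}$ is a best-fit equilibrium of order $k$ if, for every $i\in I$,
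\begin{itemize}\itemsep0pt
\item[(0)] all her information sets that occur with positive probability lie in $T^i$, and
\item[(i)] $\|Q_i(\mu_i,\sigma_i)-P_i(\sigma)\|=\delta_i^{k_i}(\sigma_i,P_i(\sigma))$.
\end{itemize}
It is a self-confirming equilibrium of order $k$ if, in addition, all conjectures are confirmed.
\end{defin}

For pure strategies, confirmation is the requirement in Definition~1 of Schipper (2021). For random strategies we use the customary requirement of correct frequencies. His Definition~2 instead ties a player's belief to the opponents' strategies at copies of nodes on the path. Example~1 applies to both notions, and so does Theorem~\ref{scope} below.

The next property excludes the phenomenon of Example~2.

\begin{defin}[Transparency]
A game is transparent if, for every feasible $z$ and every $i\in I$, the tree containing $h_i(z)$ has a copy of $z$ that some profile reaches.
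\end{defin}

Thus each player, after the game, regards what actually happened as possible. She may still be very poorly informed about it.

\begin{lem}\label{transparent}
In a transparent game, a profile of plans that satisfies condition (0) does not refute order $0$ for any player.
\end{lem}

\section{Discovery Processes and Equilibrium}\label{results}

\begin{defin}[Discovery supergame]
A discovery supergame consists of a finite set $\mathbf\Gamma$ of games that differ only in their information sets, and a discovered version $d(\Gamma,z)\in\mathbf\Gamma$ for each $\Gamma\in\mathbf\Gamma$ and each feasible $z$. Call $z$ quiet in $\Gamma$ if $d(\Gamma,z)=\Gamma$. We require:
\begin{itemize}\itemsep0pt
\item[D1] If $z$ is not quiet, then $d(\Gamma,z)$ has more awareness than $\Gamma$. That is, each $h_i(n)$ moves to a weakly larger tree, and at least one moves to a strictly larger tree.
\item[D2] All information sets of player $i$ on paths to quiet nodes lie in one tree $T^i(\Gamma)$.
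\end{itemize}
\end{defin}

These are the properties of updating used in Schipper (2021), in Proposition~2 and in the proof of Theorem~1. Our results hold for every rule that has them.\footnote{His Definition~3 yields D2 whenever the trees containing a player's information sets at nodes of $\bar T$ have a least element, for instance when she has a possibly trivial move at the root. Otherwise it can let her alternate forever between incomparable trees, which D2 excludes.} An equilibrium is \emph{steady} if it leads only to quiet nodes.

\subsection{Reactions to Refutation}

A \emph{state} is a game $\Gamma$ together with a profile $k$ of orders. A \emph{process} assigns to each state a profile in $\prod_i\Delta(R_i^{k_i+1})$, which is played repeatedly. It starts with all orders equal to $\infty$. When a node $z$ that is not quiet occurs, the state becomes $(d(\Gamma,z),\infty)$. If the profile leads only to quiet nodes, each player $i$ comes to know her feedback and compares it with the conjectures available in $T^i(\Gamma)$. We consider three reactions to the refutation of a current order.
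\begin{itemize}\itemsep0pt
\item \emph{No reaction.} The state is unchanged. This is a rationalizable discovery process in the sense of Schipper (2021), and its absorbing games are his rationalizable self-confirming games.
\item \emph{Inquiry.} The state becomes $(\Gamma',\infty)$ for some $\Gamma'\in\mathbf\Gamma$ with more awareness. This reaction presupposes that such a game is available. It does not matter which one is selected.
\item \emph{Revision.} Each player whose order is refuted lowers it to the largest order that is not refuted, or to $0$ if there is none.
\end{itemize}

\begin{theo}\label{main}
Every discovery supergame has a process with the following properties. From every initial game and under each reaction, it almost surely reaches an absorbing state $(\Gamma^*,k)$, where it plays a steady best-fit equilibrium of order $k$.
\begin{itemize}\itemsep0pt
\item[(a)] With no reaction, each player's conjecture is confirmed unless order $\infty$ is refuted for her. In that case $T^i\neq\bar T$.
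\item[(b)] With inquiry, the equilibrium is self-confirming of order $\infty$.
\item[(c)] With revision, each player's conjecture is confirmed unless no conjecture at all in her tree matches her feedback. In particular, the equilibrium is self-confirming if $\Gamma^*$ is transparent. A player with $k_i<\infty$ has seen order $k_i+1$ refuted in $\Gamma^*$.
\end{itemize}
Inquiry and revision take place only in states that have no steady self-confirming equilibrium of the current order and in which the permitted strategies cannot produce a discovery.
\end{theo}

In Example~1, revision first lowers the client's order to $0$, because cheap parts are irrational in her tree. She then stays out. This is rational but does not survive two rounds of elimination, so the others lower their orders to $1$. The process ends in a self-confirming equilibrium of order $(0,1,1)$.

\subsection{When Rationalizable Discovery Suffices}

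When is no reaction needed? We answer this for \emph{games with observed actions}, in which players see all past moves and become aware of an action by seeing it.

Take a tree $\bar T$ without nature in which no action is available at two nodes. Some actions are \emph{basic}, including at least one for every active player at every decision node. Let $a(n)$ be the set of nonbasic actions taken on the way to $n$. A set $W$ of nonbasic actions is \emph{closed} if it contains $a(n)$ whenever it contains an action available at $n$. We identify $W$ with the tree of all nodes $n$ with $a(n)\subseteq W$. These trees form the lattice $\mathbf T$.

Each player has a closed set $W^i$. Her information set at the copy of $n$ in $W$ is the single copy of $n$ in
\[
W\cap\bigl(W^i\cup a(n)\bigr).
\]
After play ends at $z$, each $W^i$ is replaced by $W^i\cup a(z)$. The properties listed in Section~\ref{model}, transparency, D1, and D2 follow directly from these formulas, with $T^i(\Gamma)=W^i$.

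For nonempty $J\subseteq I$, put $W^J=\bigcap_{j\in J}W^j$. These trees are the players' initial views, their views of each other's views, and so on. A node $z$ is quiet if and only if $a(z)\subseteq W^I$.

Let $\mathcal C$ be a family of nonempty proper subsets of $I$, the groups that may share a secret. A game has \emph{pattern} $\mathcal C$ if, for every nonbasic action $x$, the set $\{i:x\in W^i\}$ belongs to $\mathcal C\cup\{\emptyset,I\}$. Discoveries preserve the pattern. The family $\mathcal C$ is \emph{laminar} if any two members are nested or disjoint. A game is \emph{one-shot} if it consists of one simultaneous move of all players.

Say that \emph{discovery suffices} for a class of games if, from each of its games, some process with no reaction leads to an absorbing game that has a self-confirming equilibrium of order $\infty$.

\begin{theo}\label{scope}
Fix $I$ and $\mathcal C$, and consider games with observed actions.
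\begin{itemize}\itemsep0pt
\item[(a)] Discovery suffices for the one-shot games with pattern $\mathcal C$ if and only if $\mathcal C$ is laminar.
\item[(b)] Discovery suffices for all games with pattern $\mathcal C$ if and only if $\mathcal C\subseteq\{\{e\}\}$ for some player $e$.
\end{itemize}
In the positive cases, every absorbing game of a process with full support on $R^\infty$ has a self-confirming equilibrium of order $\infty$ in which $\mu_i=\sigma_{-i}^{W^i}$ for all $i$, and $\sigma$ induces the same distribution of terminal nodes in $\bar T$ and in every $W^J$. Both equivalences also hold for the equilibrium notion of Schipper (2021, Definition~11).
\end{theo}

In particular, discovery suffices in one-shot games with two players, and in one-shot games in which the players are ordered by awareness. It does not suffice in one-shot games with three players or in dynamic games with two.

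\subsection{Learning}

In Theorem~\ref{main}, an analyst selects the profiles and players observe exact frequencies. Both idealizations can be removed. Suppose that the game is played once per period and is updated by $d$ after each play. Nature draws independently from $\sigma_0$. A player's \emph{view} consists of the tree $T^i$ of her last terminal information set and the current $T^i$-partial game. One initial play of rationalizable strategies provides the first views.

\begin{theo}\label{learning}
For every $\alpha\in(0,1)$ and every number of players, there is a learning rule with the following properties. A player uses only the calendar, her view, and her own observations, and always follows a plan of her current order. In every discovery supergame, almost surely:
\begin{itemize}\itemsep0pt
\item[(a)] The game, the views, and the orders are eventually constant.
\item[(b)] Along a set of periods of density one, the profile of plans approaches the set of steady best-fit equilibria of the final game and orders in which all players of positive order have confirmed conjectures. If the final game is transparent, these equilibria are self-confirming.
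\end{itemize}
Orders start at $\infty$. With probability at least $1-\alpha$, no player ever gives up an order unless the true distribution of her feedback has refuted it in some period.
\end{theo}

\section{Discussion}\label{discussion}

\subsection{Fewer Rounds of Elimination}

Schipper (2021, Section~5.1) mentions processes in which players are merely rational. The proof of Theorem~\ref{main}, with all orders held at $0$, shows that for transparent games such a process reaches a self-confirming equilibrium without any reaction. Example~1 uses only two rounds of elimination. So if $R^\infty$ is replaced by $R^l$ with $l\ge1$, both in the process and in the equilibrium, existence for all transparent games holds exactly when $l=1$.

\subsection{Common Belief of Constant Awareness}

In the equilibria of Theorem~\ref{scope}, the same paths are played in every tree $W^J$, and they lie in $W^I$. Along these paths in $W^J$, player $j$ has the constant awareness $W^{J\cup\{j\}}$. Hence every player believes that awareness is constant, believes that all others believe so, and so on.

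\subsection{Related Literature}

The closest work is Schipper (2021), to which we owe discovery processes, self-confirming games, and the idea of exhausting discoveries by play with full support. Foo and Schipper (2026) strengthen U1 to a nondelusion condition, which is related to transparency. It excludes Example~2 but not Example~1. We know of no earlier counterexample to the existence theorem.

For simultaneous moves, Sasaki (2017) shows that equilibria in which nobody is surprised may fail to exist in a fixed game with unawareness. Tada (2022) shows that discovery with myopic best replies leads to sets that are closed under rational behavior in the sense of Basu and Weibull (1991). His players respond to observed play whether or not they can rationalize it. Our proof of Theorem~\ref{scope}(a) also constructs such a set, but from rationalizable play alone. Without unawareness, Battigalli and Bordoli (2024) provide a learning foundation for self-confirming equilibrium in rationalizable conjectures.

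Several of our tools are borrowed. Self-confirming equilibrium is due to Battigalli (1987) and Fudenberg and Levine (1993). Revision applies the best-rationalization principle of Battigalli (1996) to frequencies. Combining equilibrium with a hierarchy of hypotheses about rationality goes back to Reny (1992). Best-fit equilibrium adapts the Berk--Nash equilibrium of Esponda and Pouzo (2016), with Euclidean distance in place of relative entropy. The learning rule uses hypothesis testing as in Foster and Young (2003) and shrinking tolerances as in Germano and Lugosi (2007). Its analysis through a growing set of dissatisfied players is akin to the satisficing paths of Yongacoglu et al.\ (2024).

\appendix

\section{Proofs}

\subsection*{Proof of Lemma~\ref{basic}}

(a) Let $h\subseteq T$. By I2 and I6, all nodes of $h$ are preceded by the same information sets and actions of player $i$. No node of $h$ precedes another, since otherwise, by I6 and U1, every node of $h$ would have a predecessor in $h$. Hence each member of $S_{-i}(h)$ determines one node of $h$.

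By I3, her later information sets lie in $T$. By I6, for each action at $h$, the sets $S_{-i}(h')$ of her next information sets $h'$, terminal ones included, partition $S_{-i}(h)$. Beliefs at these $h'$ are the conditionals of $\beta_i(h)$ whenever they have positive probability. Backward induction over her information sets in each tree therefore gives a strategy that is optimal at all of them.

(b) We use induction on $k$. Suppose that the sets $R^l$, $l\le k$, are nonempty. At each $h$, condition the uniform distribution on $R_{-i}^{l,T_h}$, for the largest $l\le k$ such that this set meets $S_{-i}(h)$. This is a belief system of order $k$. By (a), $R_i^{k+1}$ is nonempty.

Conditioning links only information sets in the same tree. Reaching $h$ and optimality at $h$ depend only on $T_h$-partial strategies. So, by the induction hypothesis, a belief system of order $k$ and a strategy rational with it restrict to such a pair in the $T$-partial game. Conversely, such a pair in the partial game extends to the whole game. In the remaining trees, use any belief system of order $k$ and a strategy that is optimal with it everywhere. This completes the induction. Using $\beta_i^\circ$ and $s_i^\circ$ in the extension proves the claim about completions. \hfill$\Box$

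\subsection*{Proof of Lemma~\ref{transparent}}

Fix $i$ and put $T=T^i$. Let $n$ and $n'$ be decision nodes of a player $j\neq i$ in $\bar T$ with $h_j(n_T)=h_j(n'_T)$. By I4, his action sets at $n$ and $n'$ intersect. They are therefore equal, and I5 gives $h_j(n)=h_j(n')$. For each $s_j$ we can thus define a $T$-partial strategy $\hat s_j$ by
\[
\hat s_j(h_j(n_T))=s_j(h_j(n))
\]
whenever this action is available at $h_j(n_T)$, and arbitrarily elsewhere. Copy nature's moves from $\bar T$ to $T$ in the same way.

Let $s$ have positive probability and let $z=z(s)$. By (0) and transparency, $z_T$ exists and some profile reaches it. So every action on the path to $z_T$ is available at the information set where it is needed, and $\hat s_{-i}$ takes these actions. By (0), U1, and I2, player $i$ has the same information sets on this path as at the corresponding nodes of $\bar T$. Hence $(s_i,\hat s_{-i})$ reaches $z_T$, and $h_i(z_T)=h_i(z)$. The distribution of $\hat s_{-i}$ under $\sigma_{-i}$ is therefore a conjecture whose prediction is $P_i(\sigma)$. \hfill$\Box$

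\subsection*{Proof of Theorem~\ref{main}}

The following lemma is used in all three theorems.

\begin{lem}\label{fixed}
Fix a game, a nonempty $J\subseteq I$, and trees $T^i$ and orders $k_i$ for $i\in J$. Each player's set of plans is compact. For $i\in J$, let $\Phi_i$ be a correspondence from $\prod_{j\in J}\Delta(R_j^{k_j+1,T^j})$ to $\Delta(R_{-i}^{k_i,T^i})$ with closed graph and nonempty convex values. Then there are plans $(\mu_i,\sigma_i)_{i\in J}$ with $\mu_i\in\Phi_i(\sigma)$ for all $i\in J$.
\end{lem}

\noindent\textsc{Proof. } A belief system extends $\mu$ if and only if
\[
\mu(s_{-i})=\mu(S_{-i}(h))\,\beta_i(h)(s_{-i})\qquad\text{for all }h\subseteq T^i\text{ and }s_{-i}\in S_{-i}(h).
\]
This is a closed condition. So are conditioning between information sets, having a given order, and rationality of a given strategy. Along a convergent sequence of mixed strategies, the supports eventually contain the support of the limit. Compactness follows.

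Fix $i$ and write $k=k_i$, with $\bar k$ in place of $\infty$. Let $\lambda^{l,T}$ be the uniform distribution on $R_{-i}^{l,T}$. For $\varepsilon>0$, $\mu\in\Delta(R_{-i}^{k,T^i})$, and each tree $T$ of the $T^i$-partial game, put
\[
\nu^T=\mathbf 1_{\{T=T^i\}}\,\mu+\sum_{l=0}^{k}\varepsilon^{k+1-l}\lambda^{l,T}.
\]
This measure has full support. Conditioning $\nu^{T_h}$ on $S_{-i}(h)$ gives a belief system $\beta_i^\varepsilon[\mu]$ that is continuous in $\mu$.

Suppose that a member of $R_{-i}^l$ reaches $h$, where $l\le k$. Then $\nu^{T_h}(S_{-i}(h))\ge c\,\varepsilon^{k+1-l}$ for a constant $c>0$. The mass outside $R_{-i}^{l,T_h}$ is $O(\varepsilon^{k+2-l})$, uniformly in $\mu$. Consequently,
\begin{equation}\label{limit}
\text{if $\varepsilon\to0$ and $\mu^\varepsilon\to\mu$, every limit point of $\beta_i^\varepsilon[\mu^\varepsilon]$ has order $k$ and extends $\mu$.}
\end{equation}
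It follows that for small $\varepsilon$ and all $\mu$, every strategy rational with $\beta_i^\varepsilon[\mu]$ lies in $R_i^{k+1,T^i}$. Otherwise one strategy outside this set would be rational along a sequence as in (\ref{limit}), and hence with a belief system of order $k$.

For such $\varepsilon$, map $(\mu_i,\sigma_i)_{i\in J}$ to the profiles $(\mu_i',\sigma_i')_{i\in J}$ in which $\mu_i'\in\Phi_i(\sigma)$ and $\sigma_i'$ is supported on strategies rational with $\beta_i^\varepsilon[\mu_i]$. This correspondence has closed graph and nonempty convex values. By Kakutani's theorem it has a fixed point. Let $\varepsilon\to0$ along a sequence on which the fixed points and their belief systems converge. By (\ref{limit}) and the closedness of rationality, the limit is a profile of plans. It satisfies $\mu_i\in\Phi_i(\sigma)$ because the graph of $\Phi_i$ is closed. \hfill$\Box$

\medskip
Fix any strategies for the players outside $J$. Let $\Phi_i(\sigma)$ be the set of minimizers of $\|Q_i(\mu,\sigma_i)-P_i(\sigma)\|$ over $\Delta(R_{-i}^{k_i,T^i})$. This function is jointly continuous and convex in $\mu$, so the lemma applies. We obtain:
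\begin{itemize}
\item[(F)] Whatever the players outside $J$ do, the members of $J$ have plans that jointly satisfy condition (i) of Definition~\ref{eq}.
\end{itemize}

Define the process at state $(\Gamma,k)$ by the first case that applies.
\begin{enumerate}\itemsep0pt
\item If there is a steady self-confirming equilibrium of order $k$, play one.
\item If some profile in $\prod_iR_i^{k_i+1}$ gives positive probability to a node that is not quiet, let each player mix uniformly over $R_i^{k_i+1}$.
\item Otherwise, play the plans given by (F) for $J=I$ and $T^i=T^i(\Gamma)$.
\end{enumerate}
By Lemma~\ref{basic}(b), all strategies used lie in $R_i^{k_i+1}$. In case 3 only quiet nodes occur, so D2 gives condition (0). The profile is then a steady best-fit equilibrium. Reactions can take place only in case 3, which proves the last sentence of the theorem.

Every change of state either raises awareness, or keeps the game and lowers an order. Hence the number of changes is bounded. A state in case 2 is left almost surely. Any other state is absorbing or is left by a reaction. So the process is almost surely absorbed, in case 1 or case 3.

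In a best-fit equilibrium, a player's conjecture is confirmed exactly when her order is not refuted. If all orders are $\infty$ and $T^i=\bar T$, then the conjecture $\sigma_{-i}^{\bar T}$ is concentrated on $R_{-i}^{\infty,\bar T}$ and predicts $P_i(\sigma)$. This proves (a). With inquiry, no order is refuted in an absorbing state, which proves (b).

With revision, a current order can be refuted in an absorbing state only if it is $0$. Lemma~\ref{transparent} excludes this for transparent games. Finally, all orders were $\infty$ when $\Gamma^*$ was entered. So if $k_i<\infty$, player $i$'s last revision took place in $\Gamma^*$, and order $k_i+1$ was then refuted. This proves (c). \hfill$\Box$

\subsection*{Proof of Theorem~\ref{scope}}

By D1, a process with full support on $R^\infty$ is almost surely absorbed. In an absorbing game, every rationalizable profile ends at a node of $W^I$. For sufficiency, fix such a game.

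\medskip
\noindent\emph{Sufficiency in (a).} Call an action \emph{common} if it is available in $W^I$. Let $\rho_j(W)$ be the set of actions that rationalizable strategies of player $j$ take at the root of $W$. It depends only on $W\cap W^j$. Since the game is absorbing, $\rho_j(W^j)$ consists of common actions.

Every profile reaches every root, so the elimination procedure iterates a monotone operator. Thus, for $W\subseteq W^j$, the set $\rho_j(W)$ consists of the best replies, among $j$'s actions in $W$, to beliefs on $\prod_{l\ne j}\rho_l(W)$. Moreover, $\rho$ is the greatest fixed point of this operator, which gives:
\begin{itemize}
\item[(G)] Suppose that actions are added to the sets $\rho_j(W)$, $W\subseteq W^j$, and each added action is a best reply in its tree to a belief on the enlarged sets. Then the added actions were already there.
\end{itemize}

Add $I$ and all singletons to $\mathcal C$. The family remains laminar. Each member $C$ that is not a singleton is partitioned by its \emph{children}, the maximal members properly contained in it. Put $Z_j^C=\rho_j(W^C)$.

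Let $D$ be a child of $C$ and let $j\notin D$. Every member of $\mathcal C$ that contains $D\cup\{j\}$ contains $C$. Hence $W^D\cap W^j=W^C\cap W^j$, and
\begin{equation}\label{outside}
Z_j^D=Z_j^C\qquad\text{for all }j\notin D.
\end{equation}

For a product set $Y$ of action profiles, let $b_j(Y)$ be the set of best replies, among $j$'s actions in $W^j$, to beliefs on $Y_{-j}$. We claim that every $C\in\mathcal C$ has a nonempty product set $Y^C$ such that
\begin{itemize}\itemsep0pt
\item for $j\notin C$, $Y_j^C=Z_j^C$;
\item for $j\in C$, $Y_j^C$ is a set of common actions in $Z_j^C$, and $b_j(Y^C)=Y_j^C$.
\end{itemize}

For a singleton, take $Y^C=Z^C$. Now suppose that the claim holds for the children of $C$. Put $Y_j=Y_j^D$ if $j$ belongs to the child $D$, and $Y_j=Z_j^C$ if $j\notin C$.

For $j\in D$, each action in $Y_j$ is a best reply in $W^j$ to a belief on $Y^D_{-j}$. Being common, it is also a best reply in the smaller tree $W^C$. By (\ref{outside}), the factors of $Y^D$ are $Y_l$ for $l\in D$ and $Z_l^C$ for $l\notin D$. We may therefore apply (G), adding $Y_j$ to $Z_j^C$ for all $j\in C$ at once. This gives $Y_j\subseteq Z_j^C$.

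It follows that $Y\subseteq Y^D$ for every child $D$. Hence $b_j(Y)\subseteq b_j(Y^D)=Y_j$ for $j\in D$. Now repeatedly replace $Y_j$ by $b_j(Y)$ for all $j\in C$. By monotonicity the sets decrease. They remain nonempty, so they stabilize at a set $Y^C$ as claimed.

Let $x$ be a Nash equilibrium of the finite game with action sets $Y_j^I$. Since $b_j(Y^I)=Y_j^I$, each $x_j$ is a best reply to $x_{-j}$ among all of $j$'s actions in $W^j$. As $x_j$ uses only common actions, it is a best reply in every $W^J$ with $j\in J$. By (G), its support lies in $\rho_j(W^J)$ for all such $J$.

Let $\sigma_j$ draw one action from $x_j$, use it at the roots of all $W^J$ with $j\in J$, and follow $s_j^\circ$ elsewhere. In these trees, derive beliefs from $\sigma_{-j}$ by conditioning where possible. Use $\beta_j^\circ$ at all other information sets. This belief system has order $\infty$ and makes the support of $\sigma_j$ rational. The outcome in $\bar T$ and in every $W^J$ is $x$, so we have the required equilibrium.

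\medskip
\noindent\emph{Sufficiency in (b).} Put $T=W^I$ and $T'=W^e$. Then $W^j=T$ for $j\ne e$, and the $T$-partial game is a standard game. Apply Lemma~\ref{fixed} with $J=I$, all trees equal to $T$, all orders $\infty$, and $\Phi_i(x)=\{x_{-i}\}$. It yields plans $(x_{-i},x_i)$ in $T$. In particular, $x$ is a Nash equilibrium of $T$. If $T'=T$, we are done.

Otherwise, let $\sigma_j$ be the completion of $x_j$ for $j\ne e$. Take a belief system $\beta_e$ of order $\infty$ that extends $\sigma_{-e}^{T'}$ in $T'$, and a strategy $t$ that is optimal with it everywhere. Then $t$ is rationalizable and maximizes $e$'s ex ante payoff in $T'$ against $\sigma_{-e}$.

Play in $T'$ coincides with actual play. Since the game is absorbing, $(t,\sigma_{-e})$ stays among the copies of nodes of $T$. At those nodes the opponents act as they do in $T$. So $e$'s best payoff in $T'$ is attainable in $T$, and every $s$ in the support of $x_e$ attains it.

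For each such $s$, define a $T'$-partial strategy $\hat s$ as follows. In $T$ it equals $s$. In $T'$ it imitates $s$ at the copies of the nodes that $(s,x_{-e})$ reaches with positive probability. Everywhere else it equals $t$.

The strategy $\hat s$ is ex ante optimal in $T'$, so it is optimal at the nodes where it imitates $s$. From any other node of $T'$ on, it agrees with $t$ and is optimal there too. Replace the part of $\beta_e$ in $T$ by the belief system of the plan $(x_{-e},x_e)$. The result has order $\infty$ and makes every $\hat s$ rational.

Let $\sigma_e$ be the distribution of $\hat s$ when $s$ is drawn from $x_e$. Then $\sigma^T=x$, and $\sigma$ induces the same outcome in $T$, $T'$, and $\bar T$. This is the required equilibrium.

\medskip
\noindent\emph{Necessity in (a).} Let $C,C'\in\mathcal C$ be neither nested nor disjoint. Name three players so that $1\in C\setminus C'$, $2\in C\cap C'$, and $3\in C'\setminus C$. All other players have one basic action.

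Players 1 and 3 have basic actions $a$ and $b$. Player 2 has a basic action $c$, an action $x$ known to $C$, and an action $y$ known to $C'$. Players 1 and 3 get $1$ from $a$. From $b$ they get $0$ if player 2 chooses $c$, and $2$ otherwise. Player 2 gets $0$ from $c$. From $x$ he gets $1$ if player 3 chooses $a$, and $-1$ otherwise. From $y$ he gets $1$ if player 1 chooses $a$, and $-1$ otherwise.

In the tree $\emptyset$, players 1 and 3 choose $a$. In the tree $\{x\}$, player 3 has the view $\emptyset$, so player 2 chooses $x$ and player 1 chooses $b$. Symmetrically, player 3 chooses $b$ in the tree $\{y\}$. The actual player 2 therefore chooses $c$. The unique rationalizable outcome is $(b,c,b)$, and it is quiet. A confirmed conjecture of player 1 is certain of $c$, against which $b$ is not optimal.

\medskip
\noindent\emph{Necessity in (b).} Suppose first that some $C\in\mathcal C$ has at least two members. Use Example~1 with players 2 and 3 in $C$ and player 1 outside it. The action \emph{hold up} is known to $C$, and all other players have no moves.

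In the remaining case, $\mathcal C$ contains two singletons, say $\{1\}$ and $\{2\}$. Only these two players move. They first choose simultaneously between basic actions $a_i$ and $b_i$, which give player $i$ the payoffs $1$ and $0$. After $(b_i,a_j)$, where $j\neq i$, player $i$ moves again. She has a basic action that changes nothing, and an action known only to her that raises her own payoff to $2$.

In the tree $\emptyset$, player $j$ chooses $a_j$. So the actual player $i$ chooses $b_i$, intending to use her secret action. The unique rationalizable outcome is $(b_1,b_2)$, and it is quiet. A confirmed conjecture of player $i$ is certain of $b_j$, against which $b_i$ is not optimal.

\medskip
\noindent\emph{Schipper's equilibrium notion.} In each counterexample, some player observes an action that no rationalizable strategy takes at the corresponding node of her tree. The argument of Example~1 then rules out an equilibrium in the sense of his Definition~11.

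In the positive cases, replace each $\sigma_i$ by an equivalent behavior strategy $\pi_i$, one that reaches each node with the same probability against every $s_{-i}$. Foo and Schipper (2026) show that such a strategy exists under perfect recall when every $h_i(n)$ contains a copy of $n$, as is the case here. If player $i$ is certain of $\pi_{-i}^{W^i}$ along the path, then $\pi$ satisfies his Definition~2.

All strategies in the support of $\sigma_i$ are rational with one belief system of order $\infty$. Consider a pure strategy in the support of any mixed strategy equivalent to $\pi_i$. At each information set that it reaches, it takes an action that some strategy in the support of $\sigma_i$ takes after reaching that set. By backward induction it is rational with the same belief system, and hence rationalizable. So his Definition~11 is satisfied. \hfill$\Box$

\subsection*{Proof of Theorem~\ref{learning}}

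\noindent\emph{The rule.} Let $q=|I|$. Time is divided into eras $m=1,2,\dots$. Era $m$ has $4^m$ rounds, each round has $q$ blocks, and each block has $N_m=\lceil q^2/\alpha\rceil32^m$ periods.

For each view and order, fix a smallest set of plans that is within $\ell_1$-distance $1/(4qm)$ of every plan. To \emph{draw a plan} in era $m$ is to pick uniformly from this net. A player with plan $g_i=(\mu_i,\sigma_i)$ draws a strategy from $\sigma_i$ independently in each period. Put
\[
r_i(g_i,p)=\|Q_i(\mu_i,\sigma_i)-p\|-\delta_i^{k_i}(\sigma_i,p),\qquad r_i(g)=r_i(g_i,P_i(\sigma)).
\]
Condition (i) of Definition~\ref{eq} says that $r_i(g)=0$.

At the start of era $m$, player $i$ draws a plan, and a tolerance $\theta_i$ uniformly from $[1/m,2/m]$. Whenever her view changes, she resets her order to $\infty$ and draws a plan. After each block in which her view has not changed, she computes the empirical distribution $\hat p_i$ of her terminal information sets and proceeds as follows.
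\begin{enumerate}\itemsep0pt
\item If $k_i>0$ and $\delta_i^{k_i}(\sigma_i,\hat p_i)>2^{-m}$, she lowers her order to the largest $l$ with $\delta_i^l(\sigma_i,\hat p_i)\le2^{-m}$, or to $0$ if there is none. She then draws a plan.
\item Otherwise, call her \emph{dissatisfied} if $r_i(g_i,\hat p_i)>\theta_i$. She draws a plan if she has been dissatisfied in this or an earlier block of the current round.
\end{enumerate}
By Lemma~\ref{basic}(b), all these objects can be computed from her view.

\medskip
\noindent\emph{Part (a).} By D1, the game changes finitely often. Afterwards only quiet nodes occur, so by D2 the views become constant. From then on orders can only fall.

\medskip
\noindent\emph{Part (b).} Call the game, views, and orders together a \emph{configuration}. There are finitely many configurations, and plans lie in bounded subsets of Euclidean spaces. So the number of profiles of net points has a bound $M_m$ that is polynomial in $m$.

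First consider an idealized era, in which the configuration is held fixed and each $\hat p_i$ is replaced by $P_i(\sigma)$. Call $g$ \emph{satisfactory} if $r_i(g)\le\theta_i$ for all $i$. If a round starts at a satisfactory profile, that profile persists for the rest of the era.

The maps $P_i$ and $Q_i$ are multilinear and send pure profiles to probability vectors. Hence $|r_i(g)-r_i(g')|\le4\sum_j\|g_j-g_j'\|_1$. By (F), for any $J$ and any plans of the other players, the members of $J$ thus have net points at which $r_i\le1/m$ for all $i\in J$.

Let $J_t$ be the set of players who were dissatisfied in one of the first $t$ blocks of a round, with $J_0=\emptyset$. Consider the following draws after block $t$. If $J_t\neq J_{t-1}$, the members of $J_t$ draw net points as just described. If $J_t=J_{t-1}$, they draw their current plans again. This sequence of draws has probability at least $M_m^{-q}$.

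Under these draws, if $J_t=J_{t-1}$ for some $t\le q$, then the profile of block $t$ is satisfactory and remains in place. Otherwise $J_q=I$, and the last draw is satisfactory. So the probability of not having a satisfactory profile after $2^m$ rounds is at most $(1-M_m^{-q})^{2^m}$.

Next restore sampling, but still hold the configuration fixed at its value at the start of the era. In each block, $E\|\hat p_i-P_i(\sigma)\|^2\le1/N_m$. By Chebyshev's inequality, the probability that some such error in the era exceeds $2^{-m}$ is at most
\begin{equation}\label{error}
q^2\,4^m\cdot4^m/N_m\le\alpha2^{-m}.
\end{equation}
The same bound holds for errors above $2^{-m}$ in the frequency of nodes that are not quiet. The probability that some $\theta_i$ is within $2^{1-m}$ of $r_i(g)$ for some net profile $g$ is at most $4qmM_m2^{-m}$. Outside these events, the run agrees with the idealized one, because $r_i(g_i,\cdot)$ is $2$-Lipschitz.

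All these bounds are summable in $m$ and hold conditionally on the past. Couple each actual era with its version with fixed configuration, so that the two agree until the configuration changes. By (a) and the Borel--Cantelli lemma, the following holds almost surely for all large $m$. After the first $2^m$ rounds of era $m$, a single profile $g^m$ is played, it satisfies $r_i(g^m)\le2/m$, and all sampling errors are at most $2^{-m}$.

No discovery occurs in these eras, so $g^m$ gives probability at most $2^{-m}$ to nodes that are not quiet. No order is lowered, so $\delta_i^{k_i}(\sigma_i^m,P_i(\sigma^m))\le2^{1-m}$ whenever $k_i>0$. By continuity and D2, every limit point of $(g^m)$ is a steady best-fit equilibrium in which all players of positive order have confirmed conjectures. By compactness, the distance of $g^m$ from the set of these equilibria tends to zero. In a transparent game, Lemma~\ref{transparent} gives confirmation for the players of order $0$ as well.

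The first $2^l$ rounds of the eras $l\le m$ contain $O(64^m)$ periods in total, while era $m-1$ alone has at least $128^{m-1}$ periods. So the exceptional periods have density zero.

\medskip
\noindent\emph{False refutations.} In any actual block, let $\bar p_i$ be the average over its periods of the conditional distribution of $i$'s terminal information set given the past. Then $\hat p_i-\bar p_i$ is an average of martingale differences with second moments at most one. Hence (\ref{error}) applies again. With probability at least $1-\alpha$, we have $\|\hat p_i-\bar p_i\|\le2^{-m}$ for all players, in all blocks of all eras $m$.

On this event, a player who gives up order $l$ has $\delta_i^l(\sigma_i,\bar p_i)>0$. The set of $p$ with $\delta_i^l(\sigma_i,p)=0$ is convex. So the true distribution of her feedback refuted order $l$ in some period of that block. \hfill$\Box$

\end{document}
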